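\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[in]{fullpage}
\usepackage{framed}
\usepackage{xspace}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\yes}{\textsf{YES}}
\newcommand{\no}{\textsf{NO}}
\newcommand{\DPR}{\textsc{Disjoint Paths Reconfiguration}\xspace}
\newcommand{\stDPR}{\textsc{Disjoint $s$-$t$ Paths Reconfiguration}\xspace}

\title{Rerouting Planar Disjoint Paths with One Spare Path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\DPR asks whether one family of $k$ disjoint paths can be turned into another by exchanging one path at a time while the paths stay disjoint. Ito et al.\ proved that the problem is solvable in polynomial time when the paths run between two faces of a plane graph. We give a short proof of this theorem and of the topological characterization behind it. Menger's theorem supplies $k+1$ auxiliary paths, and one explicit formula in the associated height functions then describes the reconfiguration. The proof needs neither a recursion on separators nor the theory of rerouting curves. It improves the running time to linear, and it covers disjoint $s$-$t$ paths in planar graphs at the same time.
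\end{abstract}

\section{Introduction}

\subsection{Disjoint Paths and Reconfiguration}

Let $G=(V,E)$ be a graph with distinct \emph{terminals} $s_1,\dots,s_k,t_1,\dots,t_k$. A \emph{linkage} is a tuple $\cP=(P_1,\dots,P_k)$ of vertex-disjoint paths in which $P_i$ joins $s_i$ to $t_i$. Finding a linkage is the classical disjoint paths problem. Ito, Iwamasa, Kakimura, Kobayashi, Maezawa, Nozaki, Okamoto, and Ozeki~\cite{Ito} asked how two given linkages can be transformed into each other. Call two linkages \emph{adjacent} if they differ in exactly one path. Say that $\cP$ is \emph{reconfigurable} to $\cQ$ if a sequence of linkages, each adjacent to the next, leads from $\cP$ to $\cQ$.

\begin{framed}
\noindent\DPR

\noindent\textbf{Input.} Two linkages $\cP$ and $\cQ$ for the same terminal pairs in a graph $G$.

\noindent\textbf{Question.} Can $\cP$ be reconfigured to $\cQ$?
\end{framed}

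An instance is a \emph{two-face instance} if $G$ is a plane graph with distinct faces $S$ and $T$ such that every $s_i$ lies on the boundary of $S$ and every $t_i$ on the boundary of $T$.

In a variant, all paths have the same two ends. An \emph{$s$-$t$ linkage} is a set of internally vertex-disjoint $s$-$t$ paths, and two of them are adjacent if one arises from the other by exchanging a single path. \stDPR is the corresponding question for two $s$-$t$ linkages of size $k$. Both problems are $\mathsf{PSPACE}$-complete in general graphs, already for $k=2$~\cite{Ito}. They are trivial for $k=1$, so we assume $k\ge2$ throughout.

\subsection{Our Contributions}

The main algorithmic theorem of~\cite{Ito} solves two-face instances in polynomial time. We give a simpler proof, which also yields a better bound. The number $k$ is always part of the input.

\begin{theorem}[cf.\ {\cite[Theorem~1.3]{Ito}}]\label{thm:algo}
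Two-face instances of \DPR can be solved in $O(|V|)$ time.
\end{theorem}

We also reprove the characterization on which the algorithm of~\cite{Ito} rests. A \emph{terminal separator} is a set of non-terminal vertices that meets every path from $\{s_1,\dots,s_k\}$ to $\{t_1,\dots,t_k\}$. Direct the paths of $\cP$ and $\cQ$ from $S$ to $T$. For $i\ne j$, the \emph{algebraic intersection number} $\mu(P_i,Q_j)$ counts the crossings of $P_i$ over $Q_j$, after a small perturbation, with sign $+1$ from left to right and $-1$ from right to left.

\begin{theorem}[{\cite[Theorem~4.2]{Ito}}]\label{thm:chara}
In a two-face instance, $\mu(P_i,Q_j)$ has the same value $\mu$ for all $i\ne j$. If no terminal separator has size $k$, then $\cP$ is reconfigurable to $\cQ$ exactly when $\mu=0$.
\end{theorem}

The same argument gives the two results of~\cite{Ito} on planar $s$-$t$ linkages, again with linear in place of polynomial time. An \emph{$s$-$t$ separator} is a subset of $V\setminus\{s,t\}$ that meets every $s$-$t$ path.

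\begin{theorem}[cf.\ {\cite[Theorem~1.4]{Ito}}]\label{thm:stalgo}
In planar graphs, \stDPR can be solved in $O(|V|)$ time.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.5]{Ito}}]\label{thm:stchara}
In a planar graph without an $s$-$t$ separator of size $k$, any two $s$-$t$ linkages of size $k$ are reconfigurable to each other.
\end{theorem}

All four theorems follow from one criterion, Theorem~\ref{thm:key}, whose idea is as follows. If $k+1$ disjoint paths cross an annulus, then a linkage that uses $k$ of them can be rotated indefinitely, by always moving a path into the vacant place next to it. We clamp this rotating linkage between $\cP$ and $\cQ$. In terms of height functions, the rotation is a rounding and the clamping is a minimum and a maximum; see~\eqref{eq:sweep}.

\subsection{Related Work}

The closest work is the original proof~\cite{Ito}, whose results we cite by their numbers in the arXiv version. That proof reduces to $2$-connected graphs, splits the instance recursively along terminal separators, and treats the case of a single face separately. It derives the necessity of $\mu=0$ from a theorem on rerouting curves, stated in a free group. For sufficiency, it forms the join of the two linkages in the universal cover and pushes paths toward the join one face at a time. If every push is blocked, a closed curve through the blocking vertices yields a separator.

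We keep two ideas from that proof: the universal cover, and the route from $\cP$ to $\cQ$ through a lattice combination of the two. The other steps are not needed here, and no result of~\cite{Ito} is used. We do not reprove its hardness theorems or its theorem on curves.

Encoding a planar flow by numbers on the faces goes back to Hassin~\cite{Hassin}. Khuller, Naor, and Klein~\cite{KNK} used pointwise minima and maxima of these numbers to obtain a lattice of flows. Height functions play the same role for tilings and orientations~\cite{Thurston,Propp}, and rounding a rescaled potential is a standard device. What we add is the use of a rotating family of $k+1$ paths to produce the reconfiguration sequence.

Finding linkages between two faces is studied in~\cite{RS,CdVS}. Recent work extends the results of~\cite{Ito} on curves to other surfaces~\cite{Brand} and to drawings of arbitrary planar graphs~\cite{Goetze}. There the new curves may be drawn freely, whereas our paths must stay in a given graph.

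\subsection{Organization}

Section~\ref{sec:prelim} defines heights and offsets. Section~\ref{sec:algo} states the criterion and deduces Theorems~\ref{thm:algo}--\ref{thm:stchara} from it. Section~\ref{sec:proof} proves the criterion.

\section{Preliminaries}\label{sec:prelim}

Input graphs are finite and simple, and $[k]=\{1,\dots,k\}$. In this section, $G$ is a connected graph embedded in the sphere, $s$ and $t$ are non-adjacent vertices, and $\cP$ and $\cQ$ are $s$-$t$ linkages of size $k$. Vertices other than $s$ and $t$ are \emph{inner}, and a \emph{$k$-separator} is an $s$-$t$ separator of size $k$. We use Menger's theorem in the following form.

\begin{lemma}\label{lem:menger}
Let $W$ be a set of inner vertices. In linear time, one can find a $k$-separator disjoint from $W$ or determine that there is none. If there is none, then there are $s$-$t$ paths $R_1,\dots,R_{k+1}$, not necessarily distinct, such that each inner vertex outside $W$ lies on at most one of them.
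\end{lemma}

\begin{proof}
Give capacity $k+1$ to the vertices of $W$ and capacity $1$ to the other inner vertices. Then $\cP$ is a flow of value $k$, and the cuts of capacity $k$ are the $k$-separators disjoint from $W$. One search for an augmenting path~\cite{FF} returns either such a cut or an integral flow of value $k+1$, which contains the required paths.
\end{proof}

\paragraph{The cover.}
The sphere minus $\{s,t\}$ is an open annulus. Its universal cover is a horizontal strip, which we draw with $s$ at the bottom and $t$ at the top. The deck transformations are the powers of a translation $\tau$ to the right. Let $\hat G$ be the lift of $G$, with $s$ and $t$ put back as single vertices of infinite degree. Every inner vertex, edge, and face of $G$ has one $\tau$-orbit of lifts. Near an inner vertex, $\hat G$ looks like $G$. At $s$, edges and faces alternate in a two-way infinite sequence, which $\tau$ shifts.

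\paragraph{Heights.}
The paths of $\cP$ are meridians up to a homeomorphism of the sphere. Their lifts can therefore be numbered from left to right as $\hat P_i$ $(i\in\Z)$, with $\tau\hat P_i=\hat P_{i+k}$. The numbering is unique up to a shift. For a face $f$ of $\hat G$, the \emph{height} $p(f)$ is the integer $i$ such that $f$ lies between $\hat P_i$ and $\hat P_{i+1}$. Thus $p(\tau f)=p(f)+k$. On the faces at an inner vertex $\hat v$, the height takes the two values $i-1$ and $i$ if $\hat v\in\hat P_i$, and it is constant if $\hat v$ lies on no $\hat P_i$.

In the same way, $\cQ$ has lifts $\hat Q_i$ and a height $q$. A single $s$-$t$ path also has a height, defined as above with $1$ in place of $k$.

\paragraph{Offsets.}
Let $v$ be an inner vertex used by both $\cP$ and $\cQ$. If a lift of $v$ lies on $\hat P_i$ and $\hat Q_j$, the \emph{offset} of $v$ is
\[
\delta(v)=j-i .
\]
This does not depend on the choice of the lift. Shifting a numbering adds the same constant to all offsets.

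\section{Algorithms for Planar Graphs}\label{sec:algo}

Let $Z$ be the union of all $k$-separators. Each of the $k$ paths of an $s$-$t$ linkage meets every $k$-separator, so together they cover $Z$. In particular, $\delta$ is defined on $Z$. The following criterion is proved in Section~\ref{sec:proof}.

\begin{theorem}\label{thm:key}
In the setting of Section~\ref{sec:prelim}, the following are equivalent.
\begin{enumerate}
\item[\textup{(a)}] $\cP$ is reconfigurable to $\cQ$.
\item[\textup{(b)}] All vertices of $Z$ have the same offset.
\item[\textup{(c)}] For some integer $c$, every $k$-separator contains a vertex of offset $c$.
\end{enumerate}
\end{theorem}

\subsection{Reconfiguration of $s$-$t$ Paths}

A planar instance is brought into the setting of Section~\ref{sec:prelim} in linear time: keep only the component of $s$, subdivide the edge $st$ if it is present, and compute an embedding~\cite{HT}. This does not affect the $s$-$t$ linkages or their adjacency.

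\begin{proof}[Proof of Theorem~\ref{thm:stchara}]
If $s$ and $t$ were non-adjacent in the given graph, then (c) holds vacuously. Otherwise, every $k$-separator contains the subdividing vertex, and (c) holds again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stalgo}]
The algorithm applies Lemma~\ref{lem:menger} at most twice.
\begin{framed}
\begin{enumerate}
\item If there is no $k$-separator, answer \yes. Otherwise, pick a vertex $u$ of one.
\item Compute the set $W$ of vertices of offset $\delta(u)$.
\item Answer \no{} if some $k$-separator is disjoint from $W$, and \yes{} otherwise.
\end{enumerate}
\end{framed}
\noindent
If it answers \yes, then (c) holds. If it answers \no, then (b) fails. Hence it is correct.

It remains to compute the offsets, up to a common constant, in linear time. The function $q-p$ is $\tau$-invariant, so it is a function on the faces of $G$. Its change across an edge is determined by whether, and in which direction, $\cP$ and $\cQ$ use that edge. One search of the dual graph thus computes it up to a constant. Now let $f$ be a face at $\hat v\in\hat P_i\cap\hat Q_j$. Then $p(f)$ is $i-1$ or $i$ according to the side of $\hat P_i$ on which $f$ lies, and likewise for $q(f)$. These sides can be read from the cyclic order of the edges at $v$. So we obtain $\delta(v)$ from $q(f)-p(f)$ in $O(\deg v)$ time.
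\end{proof}

\subsection{Two-Face Instance}

Given a two-face instance, put a new vertex $s$ into $S$ and join it to every $s_i$, and put a new vertex $t$ into $T$ and join it to every $t_i$. The graph stays plane, and $\cP$ and $\cQ$ extend to $s$-$t$ linkages. When the path through $s_i$ and $t_i$ is exchanged, the other paths occupy all other terminals. The new path therefore again starts with the edge $ss_i$ and ends with the edge $t_it$. Hence the reconfiguration sequences starting from $\cP$ are the same in the two instances.

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
Apply Theorem~\ref{thm:stalgo} to the extended instance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chara}]
We work in the extended instance. Both linkages use all edges at $s$, and their lifts are numbered in the order of the lifts of these edges. Thus $s_1,\dots,s_k$ have a common offset, which we may take to be $0$. Likewise, $t_1,\dots,t_k$ have a common offset $d$.

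Let $i\ne j$. Take a lift $\hat P_a$ of $P_j$, passing through $\hat s_j$ and $\hat t_j$. Then $\hat Q_a$ is the lift of $Q_j$ through $\hat s_j$. It passes through $\tau^w\hat t_j\in\hat P_{a+wk}$ for some $w\in\Z$, so $d=-wk$. Since $\hat P_a$ joins $\hat s_j$ to $\hat t_j$, these two vertices lie between the same two consecutive lifts of $P_i$. Hence $\hat Q_a$ crosses the lifts of $P_i$ from left to right $w$ times, counted with signs. This gives $\mu(P_i,Q_j)=-w=d/k$, independently of $i$ and $j$.

The sets $\{s_1,\dots,s_k\}$ and $\{t_1,\dots,t_k\}$ are $k$-separators. So if $\cP$ is reconfigurable to $\cQ$, then (b) gives $d=0$. Conversely, suppose that $d=0$ and that no terminal separator has size $k$. Then every $k$-separator contains one of the $2k$ terminals, all of which have offset $0$. Hence (c) holds.
\end{proof}

\section{Proof of Theorem~\ref{thm:key}}\label{sec:proof}

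Clearly (b) implies (c). We show that (a) implies (b) and that (c) implies (a).

\subsection{Necessity}

Offsets on $Z$ add up along a reconfiguration sequence. We may therefore assume that $\cQ$ arises from $\cP$ by exchanging a path $P$ for a path $Q$, and that $Z\ne\emptyset$. The path $P$ contains a vertex $u\in Z$. The $k-1$ common paths miss $u$, so $Q$ contains $u$ as well.

The lifts of the common paths cut the strip into regions. As $k\ge2$, each region contains at most one lift of $P$ and at most one lift of $Q$. The regions with a lift of $P$ are the regions with a lift of $u$, and the same is true for $Q$. We can thus choose the numberings so that, for every $i$, the paths $\hat P_i$ and $\hat Q_i$ are equal or lie in the same region. Then $\hat P_i$ and $\hat Q_j$ share no inner vertex for $i\ne j$. All offsets are $0$, which proves (b).

\subsection{Sufficiency}

Call an integer-valued function $x$ on the faces of $\hat G$ a \emph{height function} if
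\begin{enumerate}
\item[(H1)] $x(\tau f)=x(f)+k$ for every face $f$, and
\item[(H2)] at every inner vertex, the values of $x$ on the incident faces differ by at most $1$.
\end{enumerate}
For example, $p$ and $q$ are height functions. Let $E_i(x)$ be the set of edges of $\hat G$ that have $x<i$ on one side and $x\ge i$ on the other. Let $G_i(x)$ be the subgraph of $G$ formed by the images of these edges.

\begin{lemma}\label{lem:level}
If $x$ is a height function, then each of $G_1(x),\dots,G_k(x)$ contains an $s$-$t$ path, and no two of them share an inner vertex.
\end{lemma}

\begin{proof}
By (H1), the set $E_i(x)$ contains only finitely many lifts of each edge, so it is finite. Going around an inner vertex, we enter the set $\{x\ge i\}$ as often as we leave it, so the vertex has even degree in $E_i(x)$. Along the sequence of faces at $s$, the value of $x$ goes from $-\infty$ to $+\infty$ by (H1), so $s$ has odd degree. The component of $s$ in $E_i(x)$ has a second vertex of odd degree, which can only be $t$. Hence $G_i(x)$ connects $s$ and $t$.

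If an inner vertex $\hat v$ is incident with $E_i(x)$, then the largest value of $x$ at $\hat v$ is $i$, by (H2). Modulo $k$, this value depends only on the image of $\hat v$ in $G$, by (H1). So the image lies in $G_i(x)$ for only one $i\in[k]$.
\end{proof}

Fix a linear order on the $s$-$t$ paths of $G$, and let $\cL(x)$ consist of the first $s$-$t$ path in each of $G_1(x),\dots,G_k(x)$. As $s$ and $t$ are non-adjacent, Lemma~\ref{lem:level} shows that $\cL(x)$ is an $s$-$t$ linkage of size $k$. Since $E_i(p)$ is the edge set of $\hat P_i$, we have $\cL(p)=\cP$, and similarly $\cL(q)=\cQ$.

Now assume (c). After shifting a numbering, every $k$-separator meets the set $W$ of vertices of offset $0$. Take the paths $R_1,\dots,R_{k+1}$ given by Lemma~\ref{lem:menger}, and let $r$ be the sum of their $k+1$ heights. Then $r(\tau f)=r(f)+k+1$. At a lift of an inner vertex outside $W$, at most one summand is non-constant, so the values of $r$ there differ by at most $1$. For $m\in\Z$, define
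\begin{equation}\label{eq:sweep}
r_m=\left\lfloor\frac{kr+m}{k+1}\right\rfloor,
\qquad
x_m=\min\bigl\{p,\ \max\{q,\ r_m\}\bigr\}.
\end{equation}

\begin{lemma}\label{lem:sweep}
The functions $x_m$ have the following properties.
\begin{enumerate}
\item[\textup{(i)}] Every $x_m$ is a height function.
\item[\textup{(ii)}] $G_i(x_m)=G_i(x_{m-1})$ unless $i\equiv m\pmod k$.
\item[\textup{(iii)}] $x_m=\min\{p,q\}$ for all small enough $m$, and $x_m=p$ for all large enough $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The functions $p$, $q$, and $r_m$ satisfy (H1), and hence so does $x_m$. At a lift of an inner vertex outside $W$, they also satisfy (H2), because $k/(k+1)<1$; and (H2) is preserved by minima and maxima. A lift of a vertex of $W$ lies on $\hat P_i\cap\hat Q_i$ for some $i$. There $p$ and $q$ take values in $\{i-1,i\}$, and so does $x_m$, since $\min\{p,q\}\le x_m\le p$.

(ii) We have $r_m(f)\ge i$ if and only if $kr(f)+m\ge(k+1)i$. Replacing $m$ by $m-1$ affects this inequality only if it is an equality, and equality forces $i\equiv m\pmod k$. For all other $i$, the sets $\{r_m\ge i\}$ and $\{r_{m-1}\ge i\}$ coincide, and therefore so do $\{x_m\ge i\}$ and $\{x_{m-1}\ge i\}$.

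(iii) The functions $kr-(k+1)q$ and $kr-(k+1)p$ are $\tau$-invariant and hence bounded. Thus $r_m\le q$ everywhere for small $m$, and $r_m\ge p$ everywhere for large $m$.
\end{proof}

By (i) and (ii), the linkages $\cL(x_{m-1})$ and $\cL(x_m)$ are equal or adjacent for every $m$. By (iii), they lead from $\cL(\min\{p,q\})$ to $\cP$ in finitely many steps. With the roles of $p$ and $q$ exchanged, the same argument leads from $\cL(\min\{p,q\})$ to $\cQ$. Hence $\cP$ is reconfigurable to $\cQ$, and Theorem~\ref{thm:key} is proved. \qed

\section{Concluding Remarks}

The proof depends on there being only two ends, $s$ and $t$. This makes the deck group cyclic, so that integers can record the position of a path, and it makes the auxiliary paths a single-commodity flow. Both features are lost when the terminals are placed arbitrarily. Our method therefore does not settle the question of~\cite{Ito} whether \DPR in planar graphs is solvable in polynomial time for fixed $k$. Nor does it address shortest reconfiguration sequences.

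\end{document}
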